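\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algorithm}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lie}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{e_{\max}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
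\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Integral differential forms for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a number field, presented as a subvariety of the Jacobian of a plane curve. We show that the lattice of N\'eron differentials of $A$ at a prime $p$ can be computed in polynomial time, with no restriction on the dimension, on $p$ or on the reduction type. Since N\'eron models are not exact, this lattice cannot be read off from the lattice of the Jacobian. We describe it by equations in Witt vectors on a model of the curve, and prove that polynomially many of these equations suffice.

\vspace{2ex}\noindent
2020 \emph{Mathematics Subject Classification}. Primary 11G10. Secondary 11G20, 11Y16, 14L05.
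\end{abstract}

\section{Introduction}

\subsection{N\'eron models and integral differential forms}

Let $K$ be a number field or a $p$-adic field, with ring of integers $\oo_K$. Let $A$ be an abelian variety over $K$, with tangent space $\lie_A$ at the origin and N\'eron model $\A$.

\begin{defn}
We write $L_A:=\Lie\A\subset\lie_A$. The dual lattice $M_A\subset H^0(A,\Omega_{A/K})$ is the lattice of \emph{integral differential forms} of $A$.
\end{defn}

The determinant of $M_A$ normalizes the period in the conjecture of Birch and Swinnerton-Dyer, and it defines the Faltings height. Neither can be evaluated without it.

Suppose first that $A$ is the Jacobian of a curve with a rational point. Then $M_A$ consists of the global sections of the canonical sheaf on any model of the curve with rational singularities. Kunzweiler and Wewers \cite{KW} turned this into an algorithm for the curves $y^n=f(x)$, at primes not dividing $n$. Regular models of these curves are described in \cite{OS}, and other classes of curves are treated in \cite{Flynn}, \cite{vB}, \cite{Dok}, \cite{Mus}.

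Most abelian varieties are not Jacobians. Each of them is a subvariety of a Jacobian, but this does not immediately help. For an abelian subvariety $A\subset B$ we only have an inclusion
\begin{equation}\label{eq:naive}
   L_A\subset L_B\cap\lie_A .
\end{equation}
By a theorem of Raynaud it is an equality at semistable primes of absolute ramification index less than $p-1$, see \cite[\S 7.5]{BLR}. In general it is strict. This failure of exactness is familiar from the study of Manin constants \cite{ARS}. The only general method that we know of in the literature makes the construction of the N\'eron model effective, starting from equations for $A$ itself \cite[\S 7.9]{AL}. We know of no bound on its running time.

\subsection{Subvarieties of Jacobians}

By Poincar\'e's reducibility theorem, every abelian subvariety of a Jacobian $J$ is the image of an endomorphism $\eps$ with $\eps^2=n\eps$, for some integer $n\geq1$. So the following data can describe any abelian variety over a number field.
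\begin{enumerate}[(a)]
\item A number field $K$ and an absolutely irreducible polynomial $F\in K[x,y]$, defining a smooth projective curve $C$ of genus $g\geq 2$ with Jacobian $J$.
\item An endomorphism $\eps$ of $J$ with $\eps^2=n\eps$, given by its matrix on an explicit basis of $H^0(C,\Omega_{C/K})$.
\end{enumerate}
Polynomials are written densely and integers in binary.

\begin{thm}\label{thm:main}
There is an algorithm which, given the data {\rm (a), (b)} and a prime number $p$, computes the lattice $M_A\otimes\ZZ_{(p)}$ of the abelian variety $A=\eps(J)$. Apart from factoring polynomials over finite fields of characteristic $p$, it is deterministic and runs in time polynomial in the length of the data and in $\log p$.
\end{thm}

The problem can therefore be solved in expected polynomial time, and deterministically in time polynomial in the length of the data and in $p$. The genus and the degree of $K$ are part of the input. For a cover $\varphi:C\to C'$ of degree $n$ we may take $\eps=n-\varphi^*\varphi_*$, whose matrix is found by computing traces. This gives the following special case.

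\begin{cor}
The lattice of integral differential forms of the Prym variety of a cover of curves can be computed at any prime in expected polynomial time, from equations for the cover.
\end{cor}

\begin{rem}
The algorithm does not check that the matrix in (b) comes from an endomorphism, and it does not compute component groups. A quotient of $J$ is covered only up to isogeny, which is enough for the Birch and Swinnerton-Dyer conjecture. We have not implemented the algorithm or tried to keep its exponent small.
\end{rem}

\subsection{Formal groups and models}

Theorem \ref{thm:main} rests on a formula which corrects \eqref{eq:naive}. Let $K$ be a finite extension of $\QQ_p$, and let $C$ be a curve of genus $g\geq 2$ over $K$ with a rational point. A \emph{model} of $C$ is a normal, flat and projective $\oo_K$-scheme $Y$ with generic fiber $C$. We cover $Y$ by two affine open subsets, with intersection $U$. Every $f\in\OO_Y(U)$ then has a \v{C}ech class $[f]\in H^1(C,\OO_C)$.

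Weil restriction commutes with the formation of N\'eron models \cite[\S 7.6]{BLR}. It is thus no loss of generality to study subvarieties of $B:=\Res_{K/\QQ_p}J$, whose tangent space is $H^1(C,\OO_C)$. We set
\begin{equation}\label{eq:constants}
  E:=768\,g\,(g+3)^{3g+2}\,[K:\QQ_p],\qquad m_0:=\lceil 2\log_2E\rceil,\qquad \rho_0:=(m_0+2)\dim B .
\end{equation}

\begin{thm}\label{thm:formula}
Assume that $Y$ has rational singularities. Let $\eps$ be an endomorphism of $B$ with $\eps^2=n\eps$, let $A=\eps(B)$, and let $r\geq\rho_0\,v_p(n)$. Then $L_A$ is the set of classes $[f_0]$, where $f_0,\dots,f_r\in\OO_Y(U)$ run through the solutions of
\[
   \big[f_0^{p^i}+pf_1^{p^{i-1}}+\dots+p^if_i\big]\in\lie_A,\qquad i=0,\dots,r .
\]
If $p>8(\dim B)^2+1$, the same holds with $r=0$.
\end{thm}

The equation for $i=0$ describes the right hand side of \eqref{eq:naive}. It is not hard to see that all the equations together describe $L_A$. The main point is the bound on $r$. One cannot stop when a new equation imposes no new condition on $[f_0]$ (Example \ref{exa:stall}), and no bound independent of the dimension exists (Example \ref{exa:deep}). We show that the obstruction to continuing a partial solution lies in a $\ZZ_p$-module with at most $\rho_0$ generators, and that it is killed by $n$.

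To apply the formula we need a model with rational singularities. As in \cite{KW}, we obtain it by normalizing a regular model of the projective line, which is stored as a set of MacLane valuations. Our cover may be wild, so the branch locus does not tell us where to blow up. We use instead the singular points of a graded version of the special fiber. Their number stays bounded throughout the process.

Several ideas are taken from elsewhere. Formal groups of N\'eron models have been studied through their logarithms since Honda \cite{Honda}. For tori this is done in \cite{DGX}, which is the closest precedent we know for Proposition \ref{prop:exact}. The logarithms in \S\ref{subsec:jac} come from the work of Artin--Mazur \cite{AM} and Stienstra \cite{Sti}, and Definition \ref{def:rank} imitates the state space of linear systems theory. The count in \S\ref{subsec:test} combines Temkin's graded reductions \cite{Temkin} with the idea behind the genus inequality of \cite{GMP}. In \S\ref{subsec:weights} we use the weight function of \cite{MN}. The iteration in \S\ref{subsec:coeff} is of the kind used in \cite{DL} and \cite{LW}.

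\vspace{2ex}
Theorem \ref{thm:formula} is proved in \S\ref{sec:log}. The model is constructed in \S\ref{sec:models}, and the proof of Theorem \ref{thm:main} is completed in \S\ref{sec:lattice}. Two examples follow in \S\ref{sec:examples}.

\section{Logarithms of formal curves}\label{sec:log}

Unless stated otherwise, abelian varieties in this section are defined over $\QQ_p$.

\subsection{Cartier modules}

Put $S:=\ZZ_p[[s]]$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $S$ is a filtered colimit of smooth $\ZZ_p$-algebras. So the N\'eron mapping property gives
\begin{equation}\label{eq:neron}
   \A(S)=A(S[1/p]).
\end{equation}
A \emph{formal curve} in $A$ is an element $\gamma$ of this group with $\gamma(0)=0$. It has a formal logarithm $\log\gamma\in s\,\lie_A[[s]]$.

\begin{defn}
The \emph{Cartier module} $\C(A)\subset\lie_A[[T]]$ is the set of all series $\sum_i a_iT^i$ such that $\sum_i a_is^{p^i}$ is the logarithm of a formal curve in $A$.
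\end{defn}

\begin{lem}\label{lem:cartier}
\begin{enumerate}[(i)]
\item $\C(A)$ is a $T$-adically closed $\ZZ_p[[T]]$-submodule, functorial in $A$.
\item The constant term is a surjection $\C(A)\to L_A$ with kernel $T\C(A)$.
\item $\C(A)$ contains $p^2L_A[[T]]$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithm identifies the module of $p$-typical curves in the formal group of $\A$ with $\C(A)$, and the Verschiebung with $T$. So (i) and (ii) are basic facts of Cartier theory, see \cite[\S\S 16, 27]{Haz}. The terms of degree $j$ of the exponential have denominators dividing $j!$, which gives (iii).
\end{proof}

In contrast to $L_A$, the Cartier module behaves well for subvarieties.

\begin{prop}\label{prop:exact}
If $A\subset B$ is an abelian subvariety, then $\C(A)=\C(B)\cap\lie_A[[T]]$.
\end{prop}

\begin{proof}
Let $\gamma$ be a formal curve in $B$ whose logarithm has coefficients in $\lie_A$. Its image in $(B/A)(\QQ_p[[s]])$ has logarithm zero, so it vanishes. As $S[1/p]$ is a subring of $\QQ_p[[s]]$, we get $\gamma\in A(S[1/p])$. By \eqref{eq:neron}, $\gamma$ is a formal curve in $A$. The other inclusion is clear.
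\end{proof}

\subsection{Finite determinacy}

Let $\sigma$ be the shift $\sum_i a_iT^i\mapsto\sum_i a_{i+1}T^i$. Since $\sigma T$ is the identity, the $\ZZ_p$-modules $\sigma^m\C(B)$ increase with $m$. Moreover, $\sigma^m\C(B)/\C(B)$ is a quotient of $\C(B)/T^m\C(B)$, and is therefore generated by $m\dim B$ elements.

\begin{defn}\label{def:rank}
The \emph{shift rank} $\rho(B)$ is the supremum over all $m$ of the minimal number of generators of the $\ZZ_p$-module $\sigma^m\C(B)/\C(B)$.
\end{defn}

Clearly $\rho(B\times B')\leq\rho(B)+\rho(B')$. For $A\subset B$ and $r\geq0$ we put
\begin{equation}\label{eq:Lambda}
  \Lambda_r:=\Big\{a_0\ \Big|\ \sum_i a_iT^i\in\C(B),\ \ a_0,\dots,a_r\in\lie_A\Big\}.
\end{equation}
Then $L_B\cap\lie_A=\Lambda_0\supset\Lambda_1\supset\dots\supset L_A$.

\begin{prop}\label{prop:determinacy}
Let $\eps$ be an endomorphism of $B$ with $\eps^2=n\eps$, and let $A=\eps(B)$. If $\rho(B)$ is finite, then $\Lambda_r=L_A$ for all $r\geq\rho(B)\,v_p(n)$.
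\end{prop}

\begin{proof}
Let $q:\lie_B[[T]]\to(\lie_B/\lie_A)[[T]]$ be the projection. We set
\[
   Q:=q(\C(B)),\qquad Q_m:=\{b\in(\lie_B/\lie_A)[[T]]\mid T^mb\in Q\},
\]
so that $Q=Q_0\subset Q_1\subset\cdots$. Let $b\in Q_m$, and write $T^mb=q(c)$ with $c\in\C(B)$.

First, $b=q(\sigma^mc)$. Hence $Q_m/Q$ is a subquotient of $\sigma^m\C(B)/\C(B)$, and is generated by $\rho(B)$ elements.

Second, the first $m$ coefficients of $c$ lie in $\lie_A$, which is killed by $n-\eps$. By Lemma \ref{lem:cartier} we have $(n-\eps)c=T^mc'$ with $c'\in\C(B)$. Applying $q$ gives $nb=q(c')$. Hence $n$ kills $Q_m/Q$.

The length of $Q_m/Q$ is therefore at most $\rho(B)v_p(n)$, for all $m$. If $Q_m=Q_{m+1}$ and $b\in Q_{m+2}$, then $Tb\in Q_m$ and so $b\in Q_{m+1}$. Thus the chain increases strictly until it becomes constant, and $Q_r=Q_{r+1}$ for $r\geq\rho(B)v_p(n)$.

Now let $a_0\in\Lambda_r$ be the constant term of $c\in\C(B)$, where $q(c)=T^{r+1}b$. Then $b\in Q_{r+1}=Q_r$, so $T^rb=q(c'')$ for some $c''\in\C(B)$. By Proposition \ref{prop:exact} the series $c-Tc''$ lies in $\C(A)$. Its constant term is $a_0$, so $a_0\in L_A$.
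\end{proof}

\subsection{Jacobians}\label{subsec:jac}

Let $K$, $C$, $Y$, $U$ and $B=\Res_{K/\QQ_p}J$ be as in Theorem \ref{thm:formula}, and let $k$ be the residue field of $K$. For $f\in\OO_Y(U)$ we set
\[
   \ell(f):=\sum_{i\geq0}p^{-i}\big[f^{p^i}\big]\,T^i .
\]

\begin{prop}\label{prop:generators}
Assume that $Y$ has rational singularities. Then $L_B=H^1(Y,\OO_Y)$, and $\C(B)$ is the set of all sums $\sum_{j\geq0}T^j\ell(f_j)$ with $f_j\in\OO_Y(U)$. If the classes of $h_1,\dots,h_t\in\OO_Y(U)$ generate $L_B$ over $\ZZ_p$, then $\ell(h_1),\dots,\ell(h_t)$ generate $\C(B)$ over $\ZZ_p[[T]]$.
\end{prop}

\begin{proof}
Resolving rational singularities does not change $H^1(Y,\OO_Y)$. For a regular model with a section, ${\rm Pic}^0$ is the identity component of the N\'eron model \cite[\S 9.5, Theorem 4]{BLR}. This proves the first claim.

The Artin--Hasse series $\exp\big(\sum_i(fs)^{p^i}/p^i\big)$ lies in $1+s\OO_Y(U)[[s]]$. Read as a \v{C}ech cocycle, it defines compatible line bundles on the schemes $Y\otimes\oo_K[s]/(s^j)$. By Grothendieck's existence theorem they come from a line bundle on $Y\otimes\oo_K[[s]]$, trivial for $s=0$. It defines a point of $J(\oo_K[[s]][1/p])=B(S[1/p])$, hence a formal curve in $B$. The logarithm of this curve is the class of the logarithm of the cocycle. Thus $\ell(f)\in\C(B)$. The remaining claims follow from Lemma \ref{lem:cartier} by successive approximation.
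\end{proof}

We will use twice the following explicit form of a theorem of Artin and Winters \cite[Tag 0C9W]{Stacks}: all components of the special fiber of the minimal regular model of $C$ have multiplicity at most
\begin{equation}\label{eq:emax}
    \emax:=768\,g .
\end{equation}

\begin{lem}\label{lem:nodal}
There is a regular model of $C$ whose reduced special fiber has only ordinary double points and whose multiplicities are at most $\emax(g+3)^{3g+2}$.
\end{lem}

\begin{proof}
We start from the minimal regular model, and repeatedly blow up those singular points of the reduced special fiber $Z$ which are not ordinary double points. For the estimate we may assume that $k$ is algebraically closed.

We have $0\leq p_a(Z)\leq g$. Blowing up a point of multiplicity $\mu$ on $Z$ lowers $p_a(Z)$ by $\binom{\mu-1}{2}$. So $\mu\leq g+3$, and $\mu\geq3$ occurs at most $g$ times. Blowing up a double point which is not ordinary produces a triple point, or else two smooth branches with contact of order two. In the second case the next blowup produces a triple point. Hence a chain of infinitely near centers has at most $3g+2$ members. Each of them multiplies the largest multiplicity by at most $g+3$.
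\end{proof}

\begin{prop}\label{prop:rank}
We have $\rho(B)\leq\rho_0$.
\end{prop}

\begin{proof}
Write $\C=\C(B)$. We take for $Y$ the model of Lemma \ref{lem:nodal}. Let $Z$ be its reduced special fiber, and let $I\subset\OO_Y(U)$ be the ideal of $Z\cap U$. By \eqref{eq:constants} we have $f^E\in p\OO_Y(U)$ for all $f\in I$. For $j\geq m_0$ we have $2^{j/2}\geq E$ and $2^{j/2}\geq j+2$, hence $f^{p^j}\in p^{j+2}\OO_Y(U)$. Lemma \ref{lem:cartier} (iii) now shows that
\begin{equation}\label{eq:nilpotent}
   \sigma^j\ell(f)\in\C\qquad\text{for } f\in I,\ j\geq m_0 .
\end{equation}

Let $\mathbf f=(f_0,f_1,\dots)$ be a Witt vector over $\OO_Y(U)$, with ghost components $w_i(\mathbf f)$. Then
\begin{equation}\label{eq:ghost}
   \ell(\mathbf f):=\sum_jT^j\ell(f_j)=\sum_ip^{-i}[w_i(\mathbf f)]\,T^i .
\end{equation}
By the second expression, $\ell$ is additive in $\mathbf f$ and kills the Witt vectors which extend to one of the two open sets of the covering. By Proposition \ref{prop:generators} its image is $\C$. Let $\mathcal N$ be the image of the Witt vectors with all components in $I$. Then the group $\C/\mathcal N$ is a quotient of $H^1(Z,W\OO_Z)$.

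The latter is the Cartier module of the formal group of ${\rm Pic}^0_Z$, see \cite{AM}. Since $Z$ has only ordinary double points, ${\rm Pic}^0_Z$ is semiabelian, of dimension at most $g$. So $H^1(Z,W\OO_Z)$ is free of rank at most $2g$ over $W(k)$, and of rank at most $2\dim B$ over $\ZZ_p$.

Let $m\geq m_0$. If all $f_j$ lie in $I$, then
\[
   \sigma^m\ell(\mathbf f)=\sum_{j\leq m}\sigma^{m-j}\ell(f_j)+\sum_{j>m}T^{j-m}\ell(f_j)
\]
lies in $\sigma^{m_0}\C$, by \eqref{eq:nilpotent}. Thus the finitely generated $\ZZ_p$-module $\sigma^m\C/\sigma^{m_0}\C$ is a quotient of the group $\C/\mathcal N$. By Nakayama's lemma it is generated by $2\dim B$ elements. As $\sigma^{m_0}\C/\C$ is generated by $m_0\dim B$ elements, the proposition follows.
\end{proof}

\subsection{Large residue characteristic}

For large $p$ no correction to \eqref{eq:naive} is needed, whatever the reduction type. The argument follows the pattern of Edixhoven's treatment of elliptic curves \cite{EdManin}. What matters for us is that the threshold is polynomial in the dimension, although the degree of the extension needed for semistable reduction need not be.

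\begin{prop}\label{prop:large}
Let $A\subset B$ be abelian varieties over $\QQ_p$. If $p>8(\dim B)^2+1$, then $L_A=L_B\cap\lie_A$.
\end{prop}

\begin{proof}
We pass to the completion $K_0$ of the maximal unramified extension of $\QQ_p$. Since $p>2\dim B+1$, both varieties become semistable over a tame extension $K'=K_0(\varpi)$, $\varpi^e=p$. Let $\A'$ and $\mathcal B'$ be their N\'eron models over $\oo_{K'}$. The formal groups $H_A$, $H_B$ of these models are $p$-divisible.

We use the following theorem \cite[Th\'eor\`eme II.1.1]{Fargues}. For a $p$-divisible group $H$ over $\oo_{\mathbb C_p}$, with $p$ odd, the cokernel of the Hodge--Tate map $T_p(H^\vee)\otimes\oo_{\mathbb C_p}\to\omega_H$ is killed by $p^{1/(p-1)}$. The map $H_A\to H_B$ is injective on torsion points, so $T_p(H_B^\vee)\to T_p(H_A^\vee)$ is surjective. Hence $p^{1/(p-1)}$ kills the cokernel of $\omega_{H_B}\to\omega_{H_A}$. Dually,
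\begin{equation}\label{eq:HT}
   L_B\cap\lie_A\ \subset\ p^{-1/(p-1)}\Lie\A'\otimes\oo_{\mathbb C_p}.
\end{equation}

Let $\tau$ generate ${\rm Gal}(K'/K_0)$, and let $(b_i)$ be a basis of $\Lie\A'$ on which $\tau$ acts by roots of unity, of orders $m_i$. By \cite[Theorem 4.2]{EdTame}, $L_A$ is the module of $\tau$-invariants in $\Lie\A'$. So it has a basis $a_i=\varpi^{j_i}b_i$, where $j_i/e\in[0,1)$ has denominator $m_i$.

The automorphism $\tau$ acts on the identity component of the special fiber of $\A'$, a semiabelian variety. It is annihilated there by its characteristic polynomial, which is a product of cyclotomic polynomials and has degree at most $2\dim A$. Hence Euler's function satisfies $\sqrt{m_i/2}\leq\varphi(m_i)\leq2\dim A$, and so $m_i<p-1$.

Let $\sum c_ia_i\in L_B\cap\lie_A$, with $c_i\in K_0$. By \eqref{eq:HT},
\[
   v_p(c_i)\ \geq\ -\frac{j_i}{e}-\frac1{p-1}\ \geq\ -1+\frac1{m_i}-\frac1{p-1}\ >\ -1 .
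\]
So all $c_i$ are integral.
\end{proof}

Theorem \ref{thm:formula} follows from Propositions \ref{prop:determinacy}, \ref{prop:generators}, \ref{prop:rank} and \ref{prop:large}, together with \eqref{eq:ghost}.

\section{Models with rational singularities}\label{sec:models}

In this section $K$ is a $p$-adic field with uniformizer $\pi$ and residue field $k$. The curve $C$ has genus $g\geq2$ and a rational point. It is given by a polynomial $F\in\oo_K[x,y]$, monic of degree $d$ in $y$.

For a model $Y$ we let $V(Y)$ be the set of valuations attached to the components of the special fiber, normalized by $w(\pi)=1$. We write $e_w$ for the multiplicity of $w$ and $k(w)$ for its residue field. The Gauss valuation on $K(x)$ is denoted $v_0$. A closed point $y\in Y$ is \emph{rational} if $(R^1\nu_*\OO_{Y'})_y=0$ for a resolution $\nu:Y'\to Y$. Regular points are rational. So is any point of a model whose local ring dominates that of a rational point \cite[Proposition 1.2]{Lipman}.

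We call a model $X$ of $\PP^1_K$ \emph{admissible} if it arises from $\PP^1_{\oo_K}$ by successively blowing up closed points. Its reduced special fiber is then a tree of smooth curves. A closed point of $X$ is a \emph{node} if it lies on two of these curves, and is \emph{free} otherwise.

\subsection{A test for rational singularities}\label{subsec:test}

Let $Y$ be a model of $C$, with special fiber $Y_k$. For $\lambda\in\QQ$ we put
\[
  \OO^{\geq\lambda}:=\OO_Y(-\lceil\lambda Y_k\rceil),\qquad
  \OO^{>\lambda}:=\bigcup_{\mu>\lambda}\OO^{\geq\mu},\qquad
  \G:=\bigoplus_{\lambda\in\QQ}\OO^{\geq\lambda}/\OO^{>\lambda}.
\]
The sheaf $\G$ is a graded algebra. Its part $\G_0$ is the structure sheaf of the reduced special fiber, and $\G$ is finite over $\G_0[\bar\pi^{\pm1}]$. It embeds into the product of its generic stalks $\gr_w\cong k(w)[t_w^{\pm1}]$, where $w\in V(Y)$ and $\deg t_w=1/e_w$. In particular it is reduced. Its normalization is graded, and agrees with $\G$ away from finitely many points of $Y$.

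For a graded sheaf $\mathcal F$ we write $\chi(\mathcal F):=\sum_{0\leq\lambda<1}\chi(\mathcal F_\lambda)$, and we define $h^0(\mathcal F)$ in the same way. Dimensions are taken over $k$. The sheaves $\G_\lambda$ with $0\leq\lambda<1$ are the graded pieces of a finite filtration of $\OO_Y/\pi$. Therefore
\begin{equation}\label{eq:chi}
   \chi(\G)=1-g,
\end{equation}
for every model $Y$.

\begin{lem}\label{lem:test}
If $\G$ is normal at a closed point $y\in Y$, then $y$ is rational.
\end{lem}

\begin{proof}
Let $\nu:Y'\to Y$ resolve $y$ and be an isomorphism elsewhere, and let $\G'$ be the graded algebra of $Y'$. A function $f$ lies in $\OO^{\geq\lambda}$ if and only if $f^N/\pi^{N\lambda}$ is regular for sufficiently divisible $N$. So there is a finite homomorphism $\G\to\nu_*\G'$, which is an isomorphism away from $y$.

Let $f$ be a section of $\nu_*\G'_\lambda$ which vanishes away from $y$. The function $f^N/\bar\pi^{N\lambda}$ is constant on the connected proper fiber $\nu^{-1}(y)$, and it vanishes where this fiber meets the other components. Hence $f=0$. It follows that $\nu_*\G'$ is contained in the normalization of $\G$, and so $\nu_*\G'=\G$.

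The sheaf $R^1\nu_*\G'$ is supported at $y$. By \eqref{eq:chi}, applied to $Y$ and $Y'$, it is zero. Hence $R^1\nu_*(\OO_{Y'}/\pi)=0$, and $R^1\nu_*\OO_{Y'}=0$ by Nakayama's lemma.
\end{proof}

\begin{defn}
Let $X$ be an admissible model, and let $Y$ be its normalization in $K(C)$. A free point $z\in X$ is \emph{marked} if $\G$ is not normal at some point of $Y$ above $z$.
\end{defn}

\begin{lem}\label{lem:count}
For every admissible model, $\sum_{z\text{ marked}}[k(z):k]\leq g+d-1$.
\end{lem}

\begin{proof}
Let $\G^+\supset\G$ be obtained by normalizing above the marked points. By \eqref{eq:chi},
\[
   1-g+\sum_z[k(z):k]\ \leq\ \chi(\G^+)\ \leq\ h^0(\G^+).
\]
We show that $h^0(\G^+)\leq d$.

Let $Z^+=\Spec\G^+_0$, a reduced proper curve. Above the nodes of $X$ it agrees with the reduced special fiber of $Y$. By going down, a point of $Y$ above a node lies on components above both branches of that node. Walking along the tree, we see that every connected component of $Z^+$ contains a curve above $v_0$.

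For $f\in H^0(\G^+_\lambda)$ the function $f^N/\bar\pi^{N\lambda}$ is constant on each connected component of $Z^+$. So $f$ is determined by its images in the rings $\gr_w$ with $w\mid v_0$. For the same reason, the image of $H^0(\G^+_\lambda)$ in $\gr_w$ is contained in a line over the field of constants of $k(w)$. The degree of this field over $k$ is at most $[k(w):k(v_0)]$. Since $\gr_w$ has $e_w$ degrees in $[0,1)$, we get
\[
   h^0(\G^+)\ \leq\ \sum_{w\mid v_0}e_w\,[k(w):k(v_0)]\ \leq\ d .\qedhere
\]
\end{proof}

\subsection{Weights}\label{subsec:weights}

Let $w$ be the valuation of a component of some model of $C$ or of $\PP^1_K$, and let $\eta$ be a rational $m$-canonical form. We write $\ord_w\eta\in\ZZ$ for its order as a section of the $m$-th power of the canonical sheaf. Its \emph{weight} is
\[
    \wt_w(\eta):=\frac{\ord_w\eta+m}{e_w}-m .
\]
Up to a shift this is the weight function of \cite{MN}. We have $\wt_w(f\eta)=w(f)+\wt_w(\eta)$.

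\begin{lem}\label{lem:weight}
Let $v$ be such a valuation on $K(x)$, with $v(x)\geq0$.
\begin{enumerate}[(i)]
\item Starting from $\PP^1_{\oo_K}$, blow up the center of $v$ until $v$ becomes a component. If $b$ of these centers are free, then $b/e_v\leq\wt_v(dx)\leq b$.
\item For $f\in K(x)^\times$ we have $v(f)\leq v(f')+\wt_v(dx)$.
\item If $w$ extends $v$ to $K(C)$, then $\wt_w(dx)\geq\wt_v(dx)$.
\end{enumerate}
\end{lem}

\begin{proof}
On an admissible model $X$ with reduced special fiber $Z$, the weight at a component is the valuation of $dx$ as a section of $\omega_X(Z-X_k)$. This sheaf is preserved by pullback when a node is blown up. It gains the exceptional curve once when a free point is blown up. So $\wt_v(dx)=\sum v(\mathfrak m_z)$, where $z$ runs over the free centers. As $1/e_v\leq v(\mathfrak m_z)\leq1$, we obtain (i).

Let $t_1$ be a uniformizer of $v$, and let $t_2$ lift a separating transcendence basis of $k(v)/k$. The map to the affine plane over $\oo_K$ given by $(t_1,t_2)$ is unramified at $v$. So, \'etale locally at $v$, the model is a hypersurface $H:=ct_1^{e_v}-\pi=0$, with $c$ a unit. Up to sign, $dt_1$ and $dt_2$ are obtained from a generator of the canonical sheaf by multiplying with $\partial H/\partial t_2$ and $\partial H/\partial t_1$. Hence $\ord_v dt_1\geq e_v$ and $\ord_v dt_2\geq e_v-1$. This gives $\wt_v(df/f)\geq0$, which is (ii).

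Part (iii) says that the exponent of the different of $w/v$ is at least $e_w/e_v-1$.
\end{proof}

Let $\Delta\in\oo_K[x]$ be the squarefree part of $\disc_yF$, scaled so that $v_0(\Delta)=0$. Put
\[
   \beta_1:=v_0(\disc_yF),\qquad\beta_2:=v_0({\rm Resultant}(\Delta,\Delta')).
\]
We do the same for the coordinate $1/x$, using the equation $x^{hd}F(1/x,y/x^h)$ with $h=\deg_xF$. Let $\beta$ be the larger of the two values of $\beta_1+\beta_2$.

\begin{lem}\label{lem:depth}
Let $w$ belong to a component of the minimal regular model of $C$, and let $v$ be its restriction to $K(x)$. Then $e_v\leq\emax$, and at most $\emax d\beta$ of the successive centers of $v$ are free.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:emax}. By symmetry we may assume that $v(x)\geq0$. By Lemma \ref{lem:weight} (i) it suffices to show that $a:=\wt_v(dx)$ is at most $d\beta$.

Since $\pi^{\beta_2}\in(\Delta,\Delta')$, one of $v(\Delta)$ and $v(\Delta')$ is at most $\beta_2$. With Lemma \ref{lem:weight} (ii) this gives
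\begin{equation}\label{eq:Delta}
   v(\Delta)\leq a+\beta_2 .
\end{equation}
Some power of the canonical sheaf of the minimal regular model is globally generated \cite[\S 9.4.3]{Liu}. So it has a section $\eta=f\,(dx)^m$ with $\ord_w\eta=0$, and then $\wt_w(\eta)\leq0$. Put $H:=f^d\Delta^{m(d-1)}$.

At a point of $C$ where $x$ is finite and has ramification index $e>1$, the order of $H$ is at least $-md(e-1)+m(d-1)e\geq0$. At the other points where $x$ is finite, $f$ is regular. So $H$ is integral over $K[x]$.

The form $\eta$ is regular along every component of every model. Along an extension $w_0$ of $v_0$, the order of $dx$ is that of the different, which divides $\partial F/\partial y$. Hence $w_0(f)\geq-m\beta_1$. The characteristic polynomial of $\pi^{md\beta_1}H$ therefore has coefficients in $\oo_K[x]$, and $w(H)\geq-md\beta_1$. Using Lemma \ref{lem:weight} (iii) and \eqref{eq:Delta} we get
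\[
  0\ \geq\ \frac{\wt_w(\eta)}{m}\ \geq\ -\beta_1-\frac{d-1}{d}\,v(\Delta)+a\ \geq\ \frac ad-\beta_1-\beta_2 .\qedhere
\]
\end{proof}

\subsection{The algorithm}

\begin{algorithm}\label{alg:model}
Start with $X=\PP^1_{\oo_K}$, and perform the following round $b_0:=\emax d\beta+1$ times.
\begin{enumerate}[(1)]
\item Blow up all marked points of $X$.
\item As long as $X$ has a node whose two multiplicities add up to at most $\emax$, blow it up.
\end{enumerate}
Return the normalization $Y$ of $X$ in $K(C)$.
\end{algorithm}

\begin{thm}\label{thm:model}
The model $Y$ has rational singularities. Every model $X$ occurring in the algorithm has at most $1+b_0(g+d)\emax^2$ components. Each of them has multiplicity at most $\emax$ and a field of constants of degree less than $g+d$ over $k$.
\end{thm}

\begin{proof}
Suppose that $y\in Y$ is not rational. Then the birational map from $Y$ to the minimal regular model is not defined at $y$. By Zariski's main theorem, $y$ is the center of a valuation $w$ belonging to a component of the minimal regular model. Let $v$ be its restriction to $K(x)$.

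Consider the model $X$ at the start of any round. The center of $w$ on its normalization is a closed point dominated by $y$, so it is not rational. It lies above the center $z$ of $v$ on $X$. The multiplicity of a valuation centered at a node is at least the sum of the two multiplicities there. By Step (2) of the previous round and Lemma \ref{lem:depth}, $z$ is not a node. So $z$ is free, it is marked by Lemma \ref{lem:test}, and it is blown up. Thus $v$ has at least $b_0$ free centers, contradicting Lemma \ref{lem:depth}.

Blowing up a free point $z$ on a component of multiplicity $e$ creates a component of multiplicity $e$, with field of constants $k(z)$. Step (2) then inserts one component of multiplicity $je$, with the same field of constants, for each reduced fraction $i/j\in(0,1)$ with $je\leq\emax$. The bounds now follow from Lemma \ref{lem:count}.
\end{proof}

\subsection{Algorithmic tools}\label{subsec:tools}

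Now let $K$ be the completion of a number field $K^\circ$ at a prime, and let $F$ have coefficients in $K^\circ$. All computations take place over $K^\circ$. Here and in \S\ref{sec:lattice}, \emph{polynomial} means polynomial in the length of the input and in $\log p$, and we allow factorization over finite fields. The number $\beta$ is polynomially bounded.

We use the following standard polynomial time procedures: linear algebra over $\ZZ$ and over $k[u]$; the computation of $p$-maximal orders of number fields and of their prime ideals above $p$ \cite{BL}; and the computation of Riemann--Roch spaces, which is linear algebra once the Puiseux expansions at the branch points are known \cite{Chistov}.

\begin{prop}\label{prop:tools}
Algorithm \ref{alg:model} can be carried out in polynomial time. Within the same bound one can compute a function $u\in K^\circ(x)$ defining a finite morphism $Y\to\PP^1_{\oo_K}$, and functions on $U=\{u\neq0,\infty\}\subset Y$ whose classes generate $H^1(Y,\OO_Y)$ over $\ZZ_p$.
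\end{prop}

\begin{proof}
\emph{Storing $X$.} As in \cite[\S\S 2, 3]{KW} and \cite{OW}, we store $V(X)$ as a set of inductive valuations in $x$ or in $1/x$, in the sense of MacLane \cite{MacLane}. A free point $z$ on the component of $v$ is the specialization of the zero of a key polynomial $\phi_z$ for $v$, of degree $e_v[k(z):k]$. If $z$ is marked, then one round adds the valuations
\[
   v'=\Big[\,v,\ v'(\phi_z)=v(\phi_z)+\frac{i}{je_v}\Big],\qquad 0<i\leq j\leq\emax/e_v .
\]
By Lemma \ref{lem:weight} (i) and repeated use of (ii), $v'(\phi_z)\leq b_0\deg\phi_z+v_0((\deg\phi_z)!)$. So $\phi_z$ matters only modulo a polynomially bounded power of $\pi$. By Theorem \ref{thm:model}, the description of $X$ has polynomial length throughout. It remains to treat a single $X$, with normalization $Y$.

\emph{A finite morphism.} On each component choose two distinct free points $z,z'$ of polynomial degree, and form $\phi_z^{\deg\phi_{z'}}/\phi_{z'}^{\deg\phi_z}$. The horizontal part of the divisor of this function has degree zero on every component. So the vertical part is a multiple of the special fiber, and it vanishes because the Gauss valuation of the function is zero. The product $u$ of these functions has disjoint zeros and poles, and both meet every component. It therefore defines a finite morphism $X\to\PP^1_{\oo_K}$. The composite $u:Y\to\PP^1_{\oo_K}$ is finite and flat, of polynomial degree $D$. The set $V(Y)$ consists of the extensions of the Gauss valuation of $K(u)$. In particular, $\G_\lambda=0$ unless the denominator of $\lambda$ is at most $D$.

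\emph{The sheaves $\OO^{\geq\lambda}$.} The direct image $u_*\OO^{\geq\lambda}$ is reflexive, hence a vector bundle of rank $D$. Write its special fiber as $\bigoplus\OO(a_i)$. We have $H^0(\G_\mu(-1))=0$ for all $\mu$, since a power of a section is a section of a negative line bundle on a reduced curve. So $a_i\leq0$. By \eqref{eq:chi}, $\sum a_i=1-g-D$. Hence for $m\geq g+D$ the bundle $u_*\OO^{\geq\lambda}(m)$ is globally generated and has no higher cohomology. Its module of sections is
\[
   W_m^{\geq\lambda}:=\{f\in H^0(C,m\,u^*\infty)\mid w(f)\geq\lambda\text{ for all }w\in V(Y)\}.
\]

To compute this lattice, choose $\theta=u^l-c$ with integers $l>mD$ and $c$, both prime to $p$, such that $C$ is unramified above the zeros of $\theta$. The Gauss valuation of a polynomial in $u$ of degree less than $l$ is the minimum of the valuations of its values at these zeros. We apply this to the coefficients of the characteristic polynomial of $f$ over $K[u]$. By the theory of Newton polygons, $\min_ww(f)$ is the minimum of the valuations of $f$ at the points of $C$ above $\theta=0$. These points form the spectrum of a product of number fields, of polynomial degree. So $W_m^{\geq\lambda}$ is the preimage of an explicit fractional ideal of this product, and it can be computed in polynomial time for polynomially bounded $m$.

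\emph{The marked points.} Take $m=g+D$. We have $H^0(\G_\lambda(j))=W_j^{\geq\lambda}/W_j^{>\lambda}$ for $j\geq m$. From these spaces, for $j\leq 2m+1$, we obtain a homogeneous basis of $\G$ over $k[u,\bar\pi^{\pm1}]$ and its multiplication table. The chart with coordinate $1/u$ is treated in the same way.

The singular locus of the reduced surface $\Spec\G$ is stable under the action of $\mathbb G_m$ given by the grading. This action has no fixed points, as $\bar\pi$ is a unit. So there are no isolated singularities, and $\G$ is normal above a point of $X$ exactly when it is smooth over $k$ there. This holds exactly when $\Omega_{\G/k}$ is projective there.

The multiplication table gives a graded presentation $\G^t\twoheadrightarrow\Omega_{\G/k}$ of polynomial size. Let $Z$ be the reduced special fiber of $X$. The subring $\OO_Z\subset\G_0$ is computed like $\G_0$, with $\PP^1_K$ in place of $C$. Consider the ideal of all $h\in\OO_Z$ such that multiplication by $h$ on $\Omega_{\G/k}$ lifts to a homomorphism $\Omega_{\G/k}\to\G^t$ of degree zero. Its zero set is the image of the singular locus. It is defined by a system of linear equations over $k[u]$ of polynomial size. We solve the system, factor the ideal and discard the nodes. This yields the marked points.

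\emph{Generators.} With $m=g+D$, the lattice $W_m^{\geq0}$ generates $\OO_Y(U)$ over $\oo_K[u^{\pm1}]$. For $f\in W_m^{\geq0}$ the function $f/u^j$ is a coboundary unless $0<j<m$. So it suffices to take these values of $j$ and to let $f$ run through a set of $\ZZ_p$-generators.
\end{proof}

\section{Computing the lattice of integral differential forms}\label{sec:lattice}

\subsection{Coefficients of high order}\label{subsec:coeff}

Theorem \ref{thm:formula} involves the functions $f^{p^i}$, whose degree is exponential in $i$. We can compute their classes without writing them down. For $P\in\ZZ_p[u^{\pm1},s]$, let $\|P\|$ be the largest absolute value of an exponent occurring in $P$.

\begin{lem}\label{lem:dwork}
Let $P,Q\in\ZZ_p[u^{\pm1},s]$ be given modulo $p^N$, with $Q(u,0)=1$. The coefficient of $u^0s^{p^i}$ in $P/Q\in\ZZ_p[u^{\pm1}][[s]]$ can be computed modulo $p^N$ in time polynomial in $p$, $i$, $N$, $\|P\|$ and $\|Q\|$.
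\end{lem}

\begin{proof}
Let $\Psi$ be the operator $\sum c_{a,b}u^as^b\mapsto\sum c_{pa,pb}u^as^b$. We want the coefficient of $u^0s^1$ in $\Psi^i(P/Q)$. Write $Q(u^p,s^p)=Q^p+pR$, put $h:=2N$, and set
\[
    H:=\sum_{j<N}\binom hj(pR)^jQ^{p(h-j)-h}.
\]
All exponents of $Q$ in this sum are positive. We have $\|H\|\leq(p-1)h\|Q\|$ and $Q(u^p,s^p)^h\equiv Q^hH\pmod{p^N}$. So for every $P'$,
\[
    \Psi(P'/Q^h)\equiv\Psi(P'H)/Q^h\pmod{p^N}.
\]
Moreover, $\|\Psi(P'H)\|\leq\max(\|P'\|,h\|Q\|)$. We start with $P'=PQ^{h-1}$ and iterate $i$ times.
\end{proof}

We keep the notation of Proposition \ref{prop:tools}. By Serre duality, the class of $f\in\OO_Y(U)$ is determined by the numbers
\[
   \langle f,\omega\rangle:=\Tr_{K/\QQ_p}\,\res_{u=0}\,\Tr_{K(C)/K(u)}(f\omega),\qquad\omega\in H^0(C,\Omega_{C/K}).
\]

\begin{cor}\label{cor:coeff}
Let $f$ and $\omega$ be defined over $K^\circ$. Then $\langle f^{p^i},\omega\rangle$ can be computed modulo $p^N$ in time polynomial in $p$, $i$, $N$ and the length of the data.
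\end{cor}

\begin{proof}
We have
\[
   \sum_{j\geq0}\Tr_{K(C)/K(u)}\Big(f^j\,\frac{u\,\omega}{du}\Big)s^j=\frac{P_0}{Q_0},\qquad Q_0:={\rm N}_{K(C)/K(u)}(1-sf).
\]
Here $Q_0\in\oo_K[u^{\pm1},s]$, since $f$ is integral over $\oo_K[u^{\pm1}]$. Also $P_0\in K[u^{\pm1},s]$, since the trace of a regular differential is regular. Both are computed by linear algebra. The coefficientwise trace of $P_0/Q_0$ from $K$ to $\QQ_p$ is $P/Q$, where $Q={\rm N}_{K/\QQ_p}Q_0$ and $P=\Tr_{K/\QQ_p}(P_0Q/Q_0)$. After clearing the denominator of $P$ we apply Lemma \ref{lem:dwork}.
\end{proof}

\subsection{An algorithm for abelian varieties}

From now on $K$ is a number field, and $F$, $\eps$, $n$, $p$ are as in Theorem \ref{thm:main}.

\begin{algorithm}\label{alg:main}
\begin{enumerate}[(1)]
\item Change coordinates so that $F$ is integral and monic in $y$. Choose a point in an unramified fiber of $x$, with residue field $K'$. Put
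\[
   B:=\Res_{K'/\QQ}J_{K'},\qquad A':=\Res_{K/\QQ}A\subset B,\qquad n':=n[K':K].
\]
From the matrix of $\eps$, compute the subspace $\lie_A$ of the $\QQ$-vector space $\lie_B=H^1(C,\OO_C)\otimes_KK'$.
\item For each prime $\p\mid p$ of $K'$, run Algorithm \ref{alg:model} over $K'_\p$ and compute generators as in Proposition \ref{prop:tools}. Let $h_1,\dots,h_t$ be the list of all these generators. Let $L\subset\lie_B\otimes\QQ_p$ be the lattice spanned by their classes.
\item If $p>8(\dim B)^2+1$, set $\Lambda:=L\cap(\lie_A\otimes\QQ_p)$ and go to Step (6).
\item Let $r$ be $v_p(n')$ times the sum over all $\p$ of the constants $\rho_0$ of \eqref{eq:constants}. Compute the first $r+1$ coefficients of $\ell(h_1),\dots,\ell(h_t)$ modulo $p^2L$.
\item Let $\C_r\subset(\lie_B\otimes\QQ_p)^{r+1}$ be the lattice spanned by $(p^2L)^{r+1}$ and by the series $T^j\ell(h_i)$ modulo $T^{r+1}$. Let $\Lambda$ be the projection of $\C_r\cap(\lie_A\otimes\QQ_p)^{r+1}$ to the first factor.
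\item Return the dual of the $\oo_K\otimes\ZZ_{(p)}$-lattice $\Lambda\cap\lie_A$.
\end{enumerate}
\end{algorithm}

\begin{thm}
Algorithm \ref{alg:main} returns $M_A\otimes\ZZ_{(p)}$ and runs in polynomial time. In particular, Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
The lattices $L_{A'}$ and $L_A$ coincide. Let $\eps'$ be the endomorphism of $B$ obtained by composing the trace to $\Res_{K/\QQ}J$, the map $\eps$, and the inclusion into $B$. Then $\eps'^2=n'\eps'$ and $A'=\eps'(B)$. Over $\QQ_p$, the variety $B$ is the product of the Weil restrictions of the Jacobians of the curves $C_{K'_\p}$, and each of these curves has a rational point.

By Theorem \ref{thm:model} and Proposition \ref{prop:generators}, $L=L_B\otimes\ZZ_p$. So Step (3) is correct by Proposition \ref{prop:large}. By Proposition \ref{prop:generators} and Lemma \ref{lem:cartier} (iii), $\C_r$ is the image of $\C(B_{\QQ_p})$ modulo $T^{r+1}$, and it does not depend on the approximations chosen in Step (4). So Step (5) computes the lattice $\Lambda_r$ of \eqref{eq:Lambda}. It equals $L_A\otimes\ZZ_p$ by Propositions \ref{prop:determinacy} and \ref{prop:rank}.

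We have $[K':K]\leq\deg_yF$, so $\dim B$ and $r$ are polynomially bounded. Step (2) takes polynomial time by Proposition \ref{prop:tools}. In the coordinates given by a $\QQ$-basis of differentials, $L$ therefore lies between $p^c$ and $p^{-c}$ times the standard lattice, with $c$ polynomially bounded. Step (4) needs the numbers $\langle h_j^{p^i},\omega\rangle$ for $i\leq r$, modulo $p^{r+c+2}$. It is reached only if $p\leq8(\dim B)^2+1$, so it takes polynomial time by Corollary \ref{cor:coeff}. The remaining steps are linear algebra with rational matrices of polynomial size.
\end{proof}

\section{Examples}\label{sec:examples}

The lattices $\Lambda_r$ of \eqref{eq:Lambda} can be found by hand when the formal group is multiplicative. Let $K_0$ be a finite extension of $\QQ_2$ with uniformizer $\pi$ and ramification index $e$. Let $K=K_0(\sqrt\pi)$, with conjugation $\tau$. Take an elliptic curve $A_0$ over $K_0$ with split multiplicative reduction, and put
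\[
    B=\Res_{K/\QQ_2}(A_0)_K,\qquad\eps=1-\tau,\qquad n=2 .
\]
Then $A=\eps(B)$ is the Weil restriction to $\QQ_2$ of the quadratic twist of $A_0$ by $\pi$. The formal group of $A_0$ is $\hat{\mathbb G}_m$. So $L_B=\oo_K$, and $\lie_A=K_0\sqrt\pi$. The formal curves in $B$ are the series in $1+s\oo_K[[s]]$, and those in $A$ are the series of norm one. The coefficients of the elements of $\C(B)$ are given by \eqref{eq:ghost}, with $f_j\in\oo_K$.

\begin{exa}\label{exa:stall}
Let $K_0=\QQ_2$ and $\pi=2$. The first equation says that $f_0=a\sqrt2$ with $a\in\ZZ_2$. The second one, $f_0^2+2f_1\in\QQ_2\sqrt2$, has the solutions $f_1=-a^2+b\sqrt2$, $b\in\ZZ_2$. It imposes no condition on $a$. Writing $f_2=c+c'\sqrt2$, the third equation $f_0^4+2f_1^2+4f_2\in\QQ_2\sqrt2$ becomes
\[
    6a^4+4b^2+4c=0 .
\]
It is solvable exactly when $a$ is even. The series $(1+\sqrt2s)/(1-\sqrt2s)$ is a formal curve in $A$ with tangent vector $2\sqrt2$. Hence
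\[
    \Lambda_0=\Lambda_1=\sqrt2\,\ZZ_2,\qquad\Lambda_2=L_A=2\sqrt2\,\ZZ_2 .
\]
So \eqref{eq:naive} is strict, and the chain $(\Lambda_r)$ pauses before it reaches its limit.
\end{exa}

\begin{exa}\label{exa:deep}
Let $K_0$ be arbitrary. If $P+Q\sqrt\pi$ has norm one, with $P,Q\in\oo_{K_0}[[s]]$, then $(P-1)(P+1)=\pi Q^2$. Comparing the parities of the $\pi$-adic valuations shows that $2$ divides $P-1$, and then that $2$ divides $Q$. So $L_A\subset2\sqrt\pi\,\oo_{K_0}$.

On the other hand, the series
\[
   \frac{1+s/\sqrt\pi}{1-s/\sqrt\pi}=1+2\sum_{j\geq1}\big(s/\sqrt\pi\big)^j
\]
has norm one, and its coefficients are integral up to degree $2e$. Truncating it there and passing to the $2$-typical part, we obtain $2/\sqrt\pi\in\Lambda_r$ whenever $2^r\leq2e$. Thus $\Lambda_r\neq L_A$ for $r\leq1+\log_2e$. Already for $n=2$, the number of equations needed to describe $L_A$ is unbounded as $\dim B$ grows.
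\end{exa}

\end{document}
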